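\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{bm}

\newtheorem{propn}{Proposition}[section]
\newtheorem{thm}[propn]{Theorem}
\newtheorem{lemma}[propn]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[propn]{Definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\ran}{ran}
\newcommand{\clb}{\mathcal{B}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\cln}{\mathcal{N}}
\newcommand{\clw}{\mathcal{W}}
\newcommand{\z}{\bm{z}}

\begin{document}

\title[Factorization of partially isometric Toeplitz operators]{A short proof of the factorization of partially isometric Toeplitz operators with operator-valued symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
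We give short proofs of two theorems of S.~Sarkar on vector-valued Hardy spaces over the polydisc $\D^n$:\\
$(i)$~the description of the bounded analytic functions $\Gamma,\Psi$ for which $M_{\Gamma}M_{\Psi}^*$ is a Toeplitz operator;\\
$(ii)$~the factorization $T=M_{\Gamma}M_{\Psi}^*$, with $\Gamma$ and $\Psi$ inner, of every partially isometric Toeplitz operator $T$.\\
The main observation is that $T-M_{z_1}TM_{z_1}^*$ is again a partial isometry, and is still Toeplitz in the remaining variables. After $n$ such steps we reach a wandering subspace from which both $\Gamma$ and $\Psi$ can be read off. No Beurling theorem for the polydisc is used.
\end{abstract}

\maketitle

\section{Introduction and main results}

A recurring problem about Toeplitz operators is to translate a geometric property of the operator into a factorization of its symbol. This article concerns the property of being a partial isometry, for symbols that take operator values and depend on several variables. We first fix the setting.

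Hilbert spaces are complex and separable, and $\Nat=\{0,1,2,\ldots\}$. The Hardy space over the unit polydisc with values in a Hilbert space $\cle$ is
\[
H^2_{\cle}(\D^n)=\Big\{f=\sum_{\bm{k}\in\Nat^n}a_{\bm{k}}\z^{\bm{k}} : a_{\bm{k}}\in\cle,\ \|f\|^2=\sum_{\bm{k}\in\Nat^n}\|a_{\bm{k}}\|^2<\infty\Big\}.
\]
Radial limits identify it with a closed subspace of $L^2_{\cle}(\T^n)$. We write $H^{\infty}_{\clb(\clf,\cle)}(\D^n)$ for the bounded analytic functions whose values are operators from $\clf$ to $\cle$. Such a function $\Theta$ defines a multiplication operator $M_{\Theta}:H^2_{\clf}(\D^n)\to H^2_{\cle}(\D^n)$ and has strong radial limits a.e.\ on $\T^n$. It is \emph{inner} if these limits are isometries a.e. In that case $M_{\Theta}$ is an isometry, and its range is called a \emph{Beurling-type} invariant subspace. See \cite{Rudin, NF} for this background.

\begin{defn}
The \emph{Toeplitz operator} with symbol $\Phi\in L^{\infty}_{\clb(\cle)}(\T^n)$ is given by $T_{\Phi}f=P_{H^2_{\cle}(\D^n)}(\Phi f)$ for $f\in H^2_{\cle}(\D^n)$.
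\end{defn}

Brown and Douglas \cite{BD} showed that a non-zero partially isometric Toeplitz operator on $H^2(\D)$ is $M_{\theta}$ or $M_{\theta}^*$ with $\theta$ inner. On $H^2(\D^n)$, Deepak, Pradhan and J.~Sarkar \cite{KPS} identified these operators as the products $M_{\psi}^*M_{\gamma}$, where $\gamma$ and $\psi$ are inner functions of disjoint sets of variables. S.~Sarkar \cite{SS} settled the operator-valued case by the three theorems below, which are Theorems 1.2, 1.3 and 1.5 of his paper. Babbar and Maji \cite{BM} have since described the matrix-valued symbols that occur when $n=1$.

\begin{thm}\label{range}
The range of a partially isometric Toeplitz operator on $H^2_{\cle}(\D^n)$ is a Beurling-type invariant subspace.
\end{thm}

For a function $\Theta$ on $\D^n$, let $\Theta_k$ be the function obtained by setting the $k$-th variable equal to $0$.

\begin{thm}\label{prod}
For $\Gamma,\Psi\in H^{\infty}_{\clb(\clf,\cle)}(\D^n)$, the operator $M_{\Gamma}M_{\Psi}^*$ is Toeplitz if and only if
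\begin{equation}\label{cond}
\big(\Gamma(\bm{\lambda})-\Gamma_k(\bm{\lambda})\big)\big(\Psi(\bm{\mu})-\Psi_k(\bm{\mu})\big)^*=0
\qquad(\bm{\lambda},\bm{\mu}\in\D^n,\ 1\le k\le n).
\end{equation}
In that case $M_{\Gamma}M_{\Psi}^*=T_{\Gamma\Psi^*}$.
\end{thm}

The main theorem is the following. We allow $\clf=\{0\}$, so that no symbol has to be excluded.

\begin{thm}\label{main}
A Toeplitz operator $T_{\Phi}$ on $H^2_{\cle}(\D^n)$ is a partial isometry if and only if
\[
T_{\Phi}=M_{\Gamma}M_{\Psi}^*
\]
for some Hilbert space $\clf$ and some inner functions $\Gamma,\Psi\in H^{\infty}_{\clb(\clf,\cle)}(\D^n)$ satisfying \eqref{cond}.
\end{thm}

Let us explain where the difficulty lies. It is easy to see that the initial space $\cln$ of a partially isometric Toeplitz operator $T$ is shift-invariant. For $n>1$ this does not produce an inner function, because for a general invariant subspace, $\cln\ominus z_1\cln$ need not be invariant under $M_{z_2}$. The functions in $H^2(\D^2)$ that vanish at the origin give an example.

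The proof in \cite{SS}, the only one we know of for operator-valued symbols and $n>1$, overcomes this in three stages. A long computation, involving square roots of the defect operators of the shifts compressed to $\ker T^*$, shows that the restrictions of the shifts to $\ran T^*$ doubly commute. The Beurling theorem for doubly commuting subspaces \cite{Mandrekar, SSW} is then applied to $\ran T^*$ and to $\ran T$ separately. Finally, the two inner functions are linked by a unitary operator, which is proved to be constant.

We avoid all three stages by running an induction on the operator itself. The space $\cln\ominus z_1\cln$ turns out to be the initial space of the partial isometry
\[
T-M_{z_1}TM_{z_1}^*,
\]
and this operator is still Toeplitz in $z_2,\ldots,z_n$. So the easy argument that made $\cln$ invariant also makes $\cln\ominus z_1\cln$ invariant under the remaining shifts, and the step can be repeated. After $n$ steps we have a subspace $\clw$, and the two inner functions are
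\[
\Psi(\z)f=f(\z),\qquad \Gamma(\z)f=(Tf)(\z)\qquad(f\in\clw).
\]
The same $n$ subtractions, applied to $M_{\Gamma}M_{\Psi}^*$, give condition \eqref{cond}.

This induction is the contribution of the article, and its ingredients are familiar. The norm comparison in Lemma \ref{key}$(i)$ is that of \cite[Proposition 4.1]{SS}, with scalar antecedents in \cite{BD, KPS}. An equivalent form of the intertwining relation in that lemma is derived in \cite[Section 4]{SS}. The passage from a wandering subspace to an inner function is Halmos's \cite{Halmos}; see \cite{SSW} for the polydisc. Taking Wold decompositions one variable at a time is standard for isometries already known to doubly commute \cite{JS, Slocinski}, and $X\mapsto X-VXV^*$ is the displacement map from the theory of Toeplitz matrices \cite{KKM}.

Section \ref{prelim} collects elementary facts about the shifts. Sections \ref{product}, \ref{Beurling} and \ref{partial} prove Theorems \ref{prod}, \ref{range} and \ref{main}, respectively. Section \ref{questions} records two questions suggested by the method.

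\section{Preliminaries}\label{prelim}

The shifts $M_{z_1},\ldots,M_{z_n}$ are commuting isometries, and $M_{z_j}^*M_{z_i}=M_{z_i}M_{z_j}^*$ for $i\ne j$. Call a bounded operator $X$ on $H^2_{\cle}(\D^n)$ \emph{Toeplitz in $z_j$} if it satisfies the Brown--Halmos relation \cite{BH}
\begin{equation}\label{BH}
M_{z_j}^*XM_{z_j}=X.
\end{equation}
Every $T_{\Phi}$ is Toeplitz in each variable, since $\langle\Phi z_jf,z_jg\rangle=\langle\Phi f,g\rangle$ in $L^2_{\cle}(\T^n)$. We will not need the converse. Put
\[
\Delta_i(X)=X-M_{z_i}XM_{z_i}^*.
\]

\begin{lemma}\label{delta}
If $X$ is Toeplitz in $z_j$, then so is $\Delta_i(X)$ for every $i\ne j$, while $M_{z_j}^*\Delta_j(X)M_{z_j}=0$.
\end{lemma}

\begin{proof}
For $i\ne j$ we have
\[
M_{z_j}^*\Delta_i(X)M_{z_j}=X-M_{z_i}(M_{z_j}^*XM_{z_j})M_{z_i}^*=\Delta_i(X).
\]
For $i=j$ the left-hand side is $X-X=0$.
\end{proof}

If $\cln\subseteq H^2_{\cle}(\D^n)$ is a closed subspace with $z_i\cln\subseteq\cln$, then the closed subspaces $z_i^m\cln$ decrease to $\{0\}$. Their successive orthogonal differences give the Wold decomposition
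\begin{equation}\label{wold}
\cln=\bigoplus_{m\in\Nat}z_i^m(\cln\ominus z_i\cln).
\end{equation}

A closed subspace $\clw\subseteq H^2_{\cle}(\D^n)$ is \emph{wandering} if the subspaces $\z^{\bm{k}}\clw$, $\bm{k}\in\Nat^n$, are mutually orthogonal. We include the proof of the following standard fact.

\begin{lemma}\label{inner}
Let $J:\clf\to H^2_{\cle}(\D^n)$ be an isometry whose range $\clw$ is wandering. Then $\Theta(\z)\eta=(J\eta)(\z)$ defines an inner function $\Theta\in H^{\infty}_{\clb(\clf,\cle)}(\D^n)$, and $\ran M_{\Theta}=\bigoplus_{\bm{k}\in\Nat^n}\z^{\bm{k}}\clw$.
\end{lemma}

\begin{proof}
Let $g=J\eta$. Since $\langle\z^{\bm{k}}g,\z^{\bm{l}}g\rangle=0$ for $\bm{k}\ne\bm{l}$, all Fourier coefficients of $\|g(\cdot)\|_{\cle}^2\in L^1(\T^n)$ vanish except the constant one, which is $\|\eta\|^2$. Thus $\|g(\cdot)\|_{\cle}=\|\eta\|$ a.e.\ on $\T^n$, and the Poisson formula gives $\|g(\z)\|_{\cle}\le\|\eta\|$ on $\D^n$. Hence $\Theta$ is a bounded analytic function. Letting $\eta$ run through a countable dense set, we see that its radial limits are isometries outside a single null set. The formula for the range follows from $M_{\Theta}(\z^{\bm{k}}\eta)=\z^{\bm{k}}J\eta$.
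\end{proof}

Finally, recall that $T$ is a \emph{partial isometry} if it is isometric on its \emph{initial space} $(\ker T)^{\perp}$. By Pythagoras' theorem, this space then consists of exactly those $f$ for which $\|Tf\|=\|f\|$.

\section{Products of Toeplitz operators}\label{product}

As in \cite[Proposition 3.3]{SS}, we work with Taylor coefficients. The maps $\Delta_i$ isolate the products of coefficients directly.

\begin{proof}[Proof of Theorem \ref{prod}]
Write $\Gamma=\sum A_{\bm{l}}\z^{\bm{l}}$ and $\Psi=\sum B_{\bm{m}}\z^{\bm{m}}$, with coefficients equal to zero at indices outside $\Nat^n$. Expanding in powers of $\bm{\lambda}$ and $\bar{\bm{\mu}}$ shows that \eqref{cond} is equivalent to
\begin{equation}\label{coeff}
A_{\bm{l}}B_{\bm{m}}^*=0\quad\text{whenever } l_k\ge1 \text{ and } m_k\ge1 \text{ for some } k.
\end{equation}

Suppose that $M_{\Gamma}M_{\Psi}^*$ is Toeplitz, and fix $k$. Apply the $n$ maps $\Delta_i$ to this operator, with $\Delta_k$ last. Since $\Delta_i(M_{\Gamma}YM_{\Psi}^*)=M_{\Gamma}\Delta_i(Y)M_{\Psi}^*$ for every $Y$, the result is $M_{\Gamma}P_{\clf}M_{\Psi}^*$, where $P_{\clf}=\prod_i(I-M_{z_i}M_{z_i}^*)$ is the projection of $H^2_{\clf}(\D^n)$ onto the constants. By Lemma \ref{delta},
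\[
M_{z_k}^*\,M_{\Gamma}P_{\clf}M_{\Psi}^*\,M_{z_k}=0.
\]
So for $l_k,m_k\ge1$ and $\eta,\zeta\in\cle$,
\[
0=\langle M_{\Gamma}P_{\clf}M_{\Psi}^*\,\z^{\bm{m}}\eta,\z^{\bm{l}}\zeta\rangle=\langle B_{\bm{m}}^*\eta,A_{\bm{l}}^*\zeta\rangle,
\]
which is \eqref{coeff}.

Conversely, assume \eqref{coeff}. For $\bm{l},\bm{m}\in\Nat^n$, Parseval's identity gives
\[
\langle T_{\Gamma\Psi^*}\z^{\bm{m}}\eta,\z^{\bm{l}}\zeta\rangle
=\langle\Psi^*\z^{\bm{m}}\eta,\Gamma^*\z^{\bm{l}}\zeta\rangle_{L^2_{\clf}(\T^n)}
=\sum_{\bm{p}\in\Int^n}\langle B_{\bm{m}-\bm{p}}^*\eta,A_{\bm{l}-\bm{p}}^*\zeta\rangle.
\]
A term with some $p_k<0$ vanishes by \eqref{coeff}. The terms with $\bm{p}\in\Nat^n$ add up to $\langle M_{\Psi}^*\z^{\bm{m}}\eta,M_{\Gamma}^*\z^{\bm{l}}\zeta\rangle$. Hence $T_{\Gamma\Psi^*}=M_{\Gamma}M_{\Psi}^*$.
\end{proof}

\section{Ranges of Beurling type}\label{Beurling}

The inductive step involves only one isometry and no function theory.

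\begin{lemma}\label{key}
Let $T$ be a partial isometry on a Hilbert space, with initial space $\cln$, and let $V$ be an isometry such that $V^*TV=T$. Then\\
$(i)$~$V\cln\subseteq\cln$, and $TVf=VTf$ for all $f\in\cln$;\\
$(ii)$~$T-VTV^*$ is a partial isometry with initial space $\cln\ominus V\cln$.
\end{lemma}

\begin{proof}
For $f\in\cln$,
\[
\|f\|=\|Tf\|=\|V^*TVf\|\le\|TVf\|\le\|Vf\|=\|f\|,
\]
so both inequalities are equalities. The second gives $Vf\in\cln$. The first gives $TVf\in\ran V$, whence $TVf=VV^*TVf=VTf$. This proves $(i)$.

Let $P$ be the projection onto $\cln$, so that $VPV^*$ is the projection onto $V\cln$. We have $T=TP$ and, by $(i)$, $VT=TVP$. Therefore
\[
T-VTV^*=T(P-VPV^*)=TP_{\cln\ominus V\cln}.
\]
Since $T$ is isometric on $\cln\ominus V\cln$, this proves $(ii)$.
\end{proof}

\begin{propn}\label{wander}
Let $T$ be a partially isometric Toeplitz operator on $H^2_{\cle}(\D^n)$ with initial space $\cln$. Then there is a wandering subspace $\clw$ such that
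\[
\cln=\bigoplus_{\bm{k}\in\Nat^n}\z^{\bm{k}}\clw
\qquad\text{and}\qquad
T(\z^{\bm{k}}f)=\z^{\bm{k}}Tf\quad(f\in\clw,\ \bm{k}\in\Nat^n).
\]
Moreover, $T\clw$ is wandering and $\ran T=\bigoplus_{\bm{k}\in\Nat^n}\z^{\bm{k}}T\clw$.
\end{propn}

\begin{proof}
Put $T_0=T$ and $T_i=\Delta_i(T_{i-1})$ for $1\le i\le n$. By Lemma \ref{delta}, $T_{i-1}$ is Toeplitz in $z_i,\ldots,z_n$. We may therefore apply Lemma \ref{key} to $T_{i-1}$ and $V=M_{z_i}$, for $i=1,\ldots,n$ in turn. It shows that every $T_i$ is a partial isometry, and that the initial spaces $\cln_i$ of these operators satisfy
\[
z_i\cln_{i-1}\subseteq\cln_{i-1},\qquad \cln_i=\cln_{i-1}\ominus z_i\cln_{i-1}.
\]
Set $\clw=\cln_n$. Using \eqref{wold} $n$ times, and the fact that the shifts preserve orthogonality, we obtain
\[
\cln=\bigoplus_{k_1}z_1^{k_1}\cln_1=\bigoplus_{k_1,k_2}z_1^{k_1}z_2^{k_2}\cln_2=\cdots=\bigoplus_{\bm{k}\in\Nat^n}\z^{\bm{k}}\clw.
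\]
Lemma \ref{key}$(i)$, applied to $T$ itself and each shift, gives $T(\z^{\bm{k}}f)=\z^{\bm{k}}Tf$ for all $f\in\cln$. Since $T$ maps $\cln$ isometrically onto $\ran T$, it carries the displayed decomposition to the orthogonal decomposition $\ran T=\bigoplus_{\bm{k}}\z^{\bm{k}}T\clw$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
With $\clw$ as in Proposition \ref{wander}, apply Lemma \ref{inner} to the inclusion of $T\clw$ in $H^2_{\cle}(\D^n)$.
\end{proof}

\section{Partially isometric Toeplitz operators}\label{partial}

Both inner functions are built from the one subspace $\clw$, so they do not have to be matched afterwards.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $T=T_{\Phi}$ is a partial isometry, and take $\cln$ and $\clw$ from Proposition \ref{wander}. Let $J$ be a unitary from a Hilbert space $\clf$ onto $\clw$. Then $J$ and $TJ$ are isometries with wandering ranges. By Lemma \ref{inner}, the formulas
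\[
\Psi(\z)\eta=(J\eta)(\z),\qquad\Gamma(\z)\eta=(TJ\eta)(\z)\qquad(\eta\in\clf)
\]
define inner functions, and $M_{\Psi}M_{\Psi}^*$ is the projection onto $\cln$. For $\bm{k}\in\Nat^n$ and $\eta\in\clf$,
\[
TM_{\Psi}(\z^{\bm{k}}\eta)=T(\z^{\bm{k}}J\eta)=\z^{\bm{k}}TJ\eta=M_{\Gamma}(\z^{\bm{k}}\eta).
\]
Thus $TM_{\Psi}=M_{\Gamma}$, and
\[
T=TM_{\Psi}M_{\Psi}^*=M_{\Gamma}M_{\Psi}^*.
\]
Since this product is Toeplitz, \eqref{cond} holds by Theorem \ref{prod}.

Conversely, if $T_{\Phi}=M_{\Gamma}M_{\Psi}^*$ with $\Gamma$ and $\Psi$ inner, then $T_{\Phi}^*T_{\Phi}=M_{\Psi}M_{\Psi}^*$ is a projection, so $T_{\Phi}$ is a partial isometry.
\end{proof}

\begin{rem}
Two consequences drawn in \cite{SS} follow at once. A Toeplitz operator determines all the Fourier coefficients of its symbol, so Theorem \ref{prod} gives $\Phi=\Gamma\Psi^*$, which is a partial isometry a.e.\ on $\T^n$. If $\cle=\mathbb{C}$ and $T_{\Phi}\ne0$, then $\clf$ is non-zero and embeds isometrically in $\mathbb{C}$, so $\Gamma$ and $\Psi$ are scalar. Condition \eqref{cond} then says that for each $k$ one of them is independent of $z_k$, and $T_{\Phi}=T_{\overline{\Psi}\Gamma}=M_{\Psi}^*M_{\Gamma}$. This is the factorization of \cite{BD, KPS}.
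\end{rem}

\begin{rem}
Separability serves only to give a meaning to boundary values of operator functions. For arbitrary Hilbert spaces, one may define Toeplitz operators by the relations \eqref{BH} and call $\Theta$ inner when $M_{\Theta}$ is an isometry. The operator $M_{\Theta}$ of Lemma \ref{inner} is an isometry because $\clw$ is wandering, so the proofs of Theorems \ref{range} and \ref{main} remain valid.
\end{rem}

\section{Two related questions}\label{questions}

If $T_{\Phi}$ is merely a contraction, the proof of Lemma \ref{key}$(i)$ still shows that $\ker(I-T_{\Phi}^*T_{\Phi})$ is shift-invariant. The proof of part $(ii)$, however, uses that the operator vanishes on the orthogonal complement of this space.
\vspace{1mm}

\noindent(\textbf{I}) For $n>1$, which invariant subspaces of $H^2_{\cle}(\D^n)$ have the form $\ker(I-T_{\Phi}^*T_{\Phi})$ with $\|T_{\Phi}\|\le1$?
\vspace{1mm}

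The induction also relies on having a separate Toeplitz relation for each variable, which is a feature of the polydisc.
\vspace{1mm}

\noindent(\textbf{II}) Is there an argument of this kind for partially isometric Toeplitz operators on vector-valued Hardy spaces over the unit ball?

\end{document}
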